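\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\OO}{{\mathcal O}}
\newcommand{\II}{{\mathcal I}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[H\"older conjugation of H\'enon-like maps]{H\"older conjugation for infinitely renormalizable H\'enon-like maps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Cantor attractors of strongly dissipative infinitely renormalizable H\'enon-like maps are not rigid. De Carvalho, Lyubich and Martens asked whether the conjugations between them are at least H\"older. We prove that they always are, for every stationary combinatorics. For the conjugation which preserves the tip we determine the optimal exponent in terms of the two average Jacobians. The method also counts the pieces on which one-dimensional universality fails. Their number grows linearly with the level, at a rate which is a universal constant divided by the logarithm of the average Jacobian.
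\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A unimodal map at the end of a period doubling cascade has a Cantor attractor on which it acts as an adding machine. Feigenbaum \cite{F} and Coullet and Tresser \cite{CT} found that the small scale geometry of this attractor does not depend on the map, and explained this by a fixed point of renormalization. Their picture is now a theorem, in a strong form: any two such attractors with quadratic critical points are smoothly conjugated, see \cite{S,McM,L}.

Strongly dissipative maps of the plane have such attractors too, and their renormalizations converge to the same one-dimensional fixed point, see \cite{CEK,GST,CLM}. Nevertheless, rigidity is lost. Let $F$ and $\tilde F$ be infinitely renormalizable H\'enon-like maps with average Jacobians $b>\tilde b$. Each attractor has a marked point, the tip, which replaces the critical value. De Carvalho, Lyubich and Martens \cite{CLM} proved that the tip preserving conjugation $\OO_{\tilde F}\to\OO_F$ cannot have a H\"older exponent larger than
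\begin{equation}\label{upper}
\frac12\Big(1+\frac{\ln b}{\ln\tilde b}\Big).
\end{equation}
Hazard \cite{H} extended the theory, and this bound, to all stationary combinatorics.

\bigskip

How much regularity survives was left open. The difficulty is that neighboring pieces of the attractor can lie above one another, after which the dynamics squeezes them together. For almost every average Jacobian this destroys bounded geometry, see \cite{HLM}. In the positive direction, \cite{CLM} bounds pieces and gaps from below by a power of the size of the parent piece. Iterating such a bound gives only a doubly exponential estimate. This led to the following question, Problem 4 in the list which closes \cite{CLM}. The answer was expected there to be negative in general.

\bigskip

\noindent
{\bf H\"older Problem.} {\it Is the conjugation between two such Cantor attractors always H\"older? Equivalently, do the pieces shrink at most exponentially fast?}

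\bigskip

The answer is positive. Theorems \ref{holder} and \ref{sharp} say,

\bigskip

\noindent
{\bf H\"older Conjugation.} {\it Every conjugation between the Cantor attractors of two strongly dissipative infinitely renormalizable H\'enon-like maps of the same stationary type is H\"older. If $b>\tilde b$, the tip preserving conjugation $\OO_{\tilde F}\to\OO_F$ is H\"older with every exponent below \eqref{upper}, and its inverse is H\"older with every exponent below $1$.}

\bigskip

So the obstruction found in \cite{CLM} is the only one, and it acts in one direction only. We prove both optimal exponents up to a logarithmic factor. We do not decide whether that factor can be removed.

Lyubich and Martens \cite{LM} showed that universality survives in a probabilistic sense: all but an exponentially small fraction of the $2^n$ pieces of level $n$ look like their one-dimensional counterparts. Following experiments of Feigenbaum, they asked whether the remaining pieces obey a universal law. We give such a law in Theorem \ref{law}, measuring the shape of a piece on the Cantor set itself rather than on the enclosing boxes. Let $\sigma$ be the one-dimensional scaling factor.

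\bigskip

\noindent
{\bf Law of the Exceptional Pieces.} {\it For every $\epsilon>0$ outside a universal sequence tending to zero, the number of pieces of level $n$ which deviate by more than $\epsilon$ from the one-dimensional geometry is
$$
\nu(\epsilon)\cdot\frac{\ln\sigma}{\ln b}\cdot n+O(\ln^3n),
$$
where $\nu(\epsilon)$ is a universal integer.}

\bigskip

The method resembles that of the rigidity theorem of Gaidashev, Johnson and Martens \cite{GJM} for area-preserving maps. They compare two Cantor sets through their rescaling maps, level by level. The comparison succeeds because renormalization converges faster than the rescalings lose conformality. For dissipative maps the rescalings degenerate, and the inequality used in \cite{GJM} fails. However, a similar one holds for a given pair of points. If the points are separated at level $n$, they have suffered a loss of conformality which is at most exponential in $n$. The two-dimensional part of the $l^{th}$ renormalization has size at most $b^{2^l}$, and this wins as soon as $l\ge2\log_2n$.

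Treating the first $O(\ln n)$ levels separately is an idea from \cite{LM}, where it serves to follow typical pieces. To follow all pieces we use a norm which gives the vertical direction a weight depending on the address. In this norm the rescalings of the first levels are uniformly bi-Lipschitz, whether or not pieces overlap. The outcome is Proposition \ref{core}, from which all the theorems follow.

\section{Preliminaries}\label{prelim}

Fix a unimodal permutation of length $p\ge2$. Period doubling is the case $p=2$. Let $f$ be the corresponding fixed point of unimodal renormalization. It is analytic and has a non-degenerate critical point, which we move to the origin. Then
$$
f^p(\lambda x)=\lambda f(x),\qquad\sigma=|\lambda|<1.
$$

Let $W=\{0,\dots,p-1\}$, and let $\Sigma$ be the space of {\it addresses} $\omega=\omega_0\omega_1\dots$ with digits in $W$. We identify $\omega$ with the $p$-adic integer $\sum\omega_lp^l$, and a word $w\in W^n$ with the integer $\sum w_lp^l$. The shift is denoted by $S$, and the set of addresses starting with $w$ by $[w]$.

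Let $K$ be the closure of the critical orbit of $f$. There is a homeomorphism $y_*:\Sigma\to K$ with $y_*(t)=f^t(0)$ for integers $t\ge0$. It satisfies $y_*(p\omega)=\lambda y_*(\omega)$. Put
$$
x_*(\omega)=y_*(\omega+1)=f(y_*(\omega)),\qquad z_*=(x_*,y_*).
$$
Let $I$ and $I_w$ be the convex hulls of $K$ and $x_*([w])$. In particular, $I_{p-1}=\lambda I$ contains the critical point.

We write $A\asymp B$ if $A/B$ lies between two positive constants. Constants may depend on the maps, but never on levels, words or addresses. The next Lemma is the standard form of the real bounds, see \cite[Ch.~VI]{MS} and \cite[\S2]{H}.

\begin{lem}\label{real}
The intervals $I_w$, $w\in W^n$, are pairwise disjoint. There are analytic diffeomorphisms $g_w:I\to I_w$ with $x_*(w+p^n\omega)=g_w(x_*(\omega))$, and numbers $0<\theta_1<\sigma<\theta<1$, such that
$$
|g_w'|\asymp|I_w|,\qquad C^{-1}\theta_1^n\le|I_w|\le C\theta^n.
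$$
\end{lem}

A {\it H\'enon-like map} is an analytic diffeomorphism of a rectangle $B$ onto its image, of the form
$$
F(x,y)=(\phi(x,y),x).
$$
It is {\it strongly dissipative} if $\phi$ is close enough, on a complex neighborhood of $B$, to a unimodal function of $x$. Let $\II$ be the class of strongly dissipative maps which are infinitely renormalizable with the given combinatorics. This is the class studied in \cite{CLM} for $p=2$ and in \cite{H} in general, with the degenerate maps removed. The following Theorem contains all that we use from these papers. A summary is in \cite[\S2]{HLM}.

\begin{thm}\label{known}
Let $F\in\II$, and let $F_n(x,y)=(\phi_n(x,y),x)$, $F_0=F$, be its renormalizations. They are H\'enon-like maps on $B$, and there is $\rho<1$ such that the following holds.
\begin{itemize}
\item[1)] For large $n$, the function $\phi_n$ is holomorphic on a fixed complex neighborhood of $B$, and $\phi_n(x,y)=f(x)+O(\rho^n)$ there.
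\item[2)] $F_{n+1}=\psi_n^{-1}\circ F_n^p\circ\psi_n$, where $\psi_n$ is an analytic embedding. Its second coordinate is an affine function $\ell_n(y)=\lambda_ny+O(\rho^n)$ of $y$ alone, with $\lambda_n=\lambda+O(\rho^n)$.
\item[3)] $F_n$ has a Cantor attractor $\OO_{F_n}\subset B$. There are homeomorphisms $z_n=(x_n,y_n):\Sigma\to\OO_{F_n}$ with
$$
F_n(z_n(\omega))=z_n(\omega+1),\qquad\psi_n(z_{n+1}(\omega))=z_n(p\omega).
$$
\item[4)] $|\partial_y\phi_n|\asymp b^{p^n}$ on $B$, where $b\in(0,1)$ is the average Jacobian of $F$.
\end{itemize}
\end{thm}

The average Jacobian is the geometric mean of $|\det DF|$ with respect to the invariant measure on $\OO_F$. The {\it tip} of $F$ is $z_0(0)$. The {\it pieces} of level $n$ are the sets $z_0([w])$, $w\in W^n$. Observe that 2) and 3) give
\begin{equation}\label{series}
x_n(\omega)=y_n(\omega+1),\qquad y_n(p\omega)=\ell_n(y_{n+1}(\omega)).
\end{equation}

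\begin{rem}
Strong dissipation is used only through Theorem \ref{known}. Convergence of renormalization has been obtained in a non-perturbative setting in \cite{CLPY,Y}. We make no claim about that setting here.
\end{rem}

Three elementary estimates are postponed to the Appendix.

\section{The Cantor Set}\label{cantor}

Fix $F\in\II$. In this section we describe how the vector between two points of the Cantor set changes from one level to the next.

\begin{lem}\label{close}
$|z_n(\omega)-z_*(\omega)|\le C\rho^n$ for all $n\ge0$ and $\omega\in\Sigma$.
\end{lem}

\begin{proof}
By \eqref{series} it suffices to estimate $\epsilon_n(\omega)=|y_n(\omega)-y_*(\omega)|$, for large $n$. The sequence $y_n(0)$ is bounded and $|y_n(0)|\le\sigma|y_{n+1}(0)|+C\rho^n$. Hence, $\epsilon_n(0)=O(\rho^n)$.

For $w\in W^k$ let $G_w(s)=f^w(\lambda^ks)$, so that $y_*(w+p^k\omega)=G_w(y_*(\omega))$. If $w\ne0$, then $G_w=g_{w-1}\circ f$ on $K$, and by analyticity on $I$. So $|G_w'|\le C\theta^k$ on $I$ for every $w\in W^k$. Fix $k$ and a small $\delta>0$ such that $|G_w'|\le\frac12$ on the $\delta$-neighborhood of $I$.

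Theorem \ref{known} gives $y_n(p\omega)=\lambda y_{n+1}(\omega)+O(\rho^n)$ and $y_n(\omega+1)=f(y_n(\omega))+O(\rho^n)$. Apply the first relation $k$ times and the second $w$ times. For large $n$ we get
$$
\epsilon_{n+k}(\omega)\le\delta\quad\Longrightarrow\quad\epsilon_n(w+p^k\omega)\le\tfrac12\epsilon_{n+k}(\omega)+C_1\rho^n.
$$
We may assume $\epsilon_n(0)\le2C_1\rho^n\le\delta$. Induction on the integer $\omega\ge0$, for all large $n$ simultaneously, gives $\epsilon_n(\omega)\le2C_1\rho^n$. These integers are dense in $\Sigma$.
\end{proof}

A {\it pair} consists of two distinct addresses $\omega,\omega'$. Its {\it level} $n$ is the first position at which they differ. We say that the pair {\it separates} the word $w=\omega_0\dots\omega_{n-1}$. For $0\le l\le n$ let
$$
\begin{aligned}
Z_l&=(X_l,Y_l)=z_l(S^l\omega')-z_l(S^l\omega),\\
Z_l^*&=(X_l^*,Y_l^*)=z_*(S^l\omega')-z_*(S^l\omega).
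\end{aligned}
$$
The first digits of $S^n\omega$ and $S^n\omega'$ differ, and so do those of $S^n\omega-1$ and $S^n\omega'-1$. Hence, by Lemma \ref{real},
\begin{equation}\label{start}
|X_n^*|\asymp|Y_n^*|\asymp1,\qquad|X_0^*|\asymp|I_w|.
\end{equation}

\begin{lem}\label{matrix}
There is $l_0$ with the following property. For every pair separating a word $w\in W^n$ and every $l_0\le l<n$ we have $Z_l=M_lZ_{l+1}$ and $Z_l^*=M_l^*Z_{l+1}^*$, where the matrices
$$
M_l=\begin{pmatrix}a_l&e_l\\c_l&d_l\end{pmatrix},\qquad M_l^*=\begin{pmatrix}a_l^*&0\\c_l^*&d_l^*\end{pmatrix}
$$
satisfy
\begin{itemize}
\item[1)] $|a_l^*|\asymp1$ and $a_l=a_l^*(1+O(\rho^l))$;
\item[2)] $|e_l|\le Cb^{(w_l+1)p^l}$ and $|d_l|\asymp b^{w_lp^l}$;
\item[3)] if $w_l=0$, then $c_l=c_l^*=0$, $d_l=\lambda_l$ and $d_l^*=\lambda$;
\item[4)] if $w_l\ne0$, then $d_l^*=0$, $|c_l^*|\asymp1$ and $c_l=c_l^*(1+O(\rho^l))$.
\end{itemize}
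The statements about $M_l^*$ alone hold for all $0\le l<n$.
\end{lem}

\begin{proof}
Let $\bar\omega=S^{l+1}\omega$ and $\bar\omega'=S^{l+1}\omega'$. For $i\in W$ let $\gamma_i$ be the segment from $z_l(i+p\bar\omega)$ to $z_l(i+p\bar\omega')$. By \eqref{series}, its vector has the form $(\Delta_i,\Delta_{i-1})$, for numbers $\Delta_{-1},\dots,\Delta_{p-1}$ with
$$
\Delta_{-1}=\lambda_lY_{l+1},\qquad\Delta_{p-1}=\lambda_lX_{l+1}.
$$
For $0\le i\le p-2$ the map $F_l$ takes the endpoints of $\gamma_i$ to those of $\gamma_{i+1}$. Hence,
$$
\Delta_{i+1}=A_i\Delta_i+E_i\Delta_{i-1},
$$
where $A_i$ and $E_i$ are the means of $\partial_x\phi_l$ and $\partial_y\phi_l$ over $\gamma_i$. The function $\partial_y\phi_l$ has constant sign, so $|E_i|\asymp b^{p^l}$.

The same construction applies to $z_*$, with $\lambda$ instead of $\lambda_l$. There $E_i^*=0$, and $A_i^*$ is the mean of $f'$ over a subinterval of $I_i$. For $i\le p-2$ this interval avoids the critical point, so $|A_i^*|\asymp1$. Lemma \ref{close}, Theorem \ref{known}(1) and the Cauchy estimates give $A_i=A_i^*+O(\rho^l)$.

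For large $l$ we can solve the recursion by Lemma \ref{recursion}. In the notation of that Lemma,
\begin{equation}\label{Ml}
M_l=\lambda_l\begin{pmatrix}\xi_i&\chi_i\\\xi_{i-1}&\chi_{i-1}\end{pmatrix},\qquad i=w_l,
\end{equation}
and similarly for $M_l^*$. The four properties are read off from \eqref{xichi}.
\end{proof}

\begin{lem}\label{shrink}
After increasing $\theta<1$, by an amount depending only on $f$, we have $\diam z_l([w])\le C\theta^{|w|}$ for all $l\ge0$ and all words $w$.
\end{lem}

\begin{proof}
A product of $k$ consecutive entries $a^*$ is a difference quotient of some $g_v$, $v\in W^k$. So it is $O(\theta^k)$. Each nonzero entry of $M_l^*\cdots M_{l+k-1}^*$ is such a product, or $\lambda^k$, or of the form $\lambda^mc_{l+m}^*a_{l+m+1}^*\cdots a_{l+k-1}^*$. Fix $k$ such that these matrices have norm at most $\frac14$. Because $M_l-M_l^*=O(\rho^l)$, we get $\|M_l\cdots M_{l+k-1}\|\le\frac12$ for large $l$. Hence, $|Z_l|\le C2^{-(n-l)/k}$. The remaining levels $l$ are reached by finitely many Lipschitz maps.
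\end{proof}

\begin{lem}\label{freeze}
Consider two pairs whose four addresses share the first $n'$ digits, and let $l_0\le l<n'$. Passing from one pair to the other multiplies $a_l,c_l,a_l^*,c_l^*$ by factors $1+O(\theta^{n'-l})$, and $d_l,e_l$ by factors $1+O(p^{3l}\theta^{n'-l})$. For the starred entries this holds for all $0\le l<n'$.
\end{lem}

\begin{proof}
By Lemma \ref{shrink} the endpoints of the segments $\gamma_i$ move by $O(\theta^{n'-l})$. So $A_i$ and $E_i$ change by $O(\theta^{n'-l})$, and by Lemma \ref{real} so does $A_i^*$. Apply Lemma \ref{cheb} to $\partial_y\phi_l$ on the horizontal and vertical sections of $B$. It shows that the gradient of this function is $O(p^{3l}b^{p^l})$. Hence, $E_i$ is multiplied by $1+O(p^{3l}\theta^{n'-l})$. Now use \eqref{Ml} and Lemma \ref{recursion}.
\end{proof}

The last Lemma of this section is one-dimensional. A {\it tail} is a word which is empty or starts with a nonzero digit. Given $L\le n$, every $w\in W^n$ has a unique decomposition
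\begin{equation}\label{decomp}
w=v\,0^m\,u,\qquad|v|=L,\quad u\text{ a tail}.
\end{equation}
For a pair separating $w$ define
$$
r=\frac{Y_L^*}{X_L^*},\qquad s=y_*(S^{L+m}\omega),\qquad s'=y_*(S^{L+m}\omega'),\qquad\mu=\frac{s+s'}2.
$$

\begin{lem}\label{slope}
With constants independent of $L$,
\begin{itemize}
\item[1)] $|r|\asymp\sigma^{-m}$ and $|I_w|\asymp|I_v|\,\sigma^{2m}\,|I_u|$;
\item[2)] $|\mu|\asymp1$ and $1/r=f''(0)\lambda^m\mu\,(1+O(\sigma^m))$;
\item[3)] if $u$ is not empty, then $s,s'\in I_{u-1}$, and the values of $r$ for two pairs separating $w$ have ratio $1+O(\theta^{|u|})$.
\end{itemize}
\end{lem}

\begin{proof}
The interval $I_{0^m}$ is the convex hull of $f(\lambda^mK)$. So $|g_{0^m}'|\asymp\sigma^{2m}$, which gives the estimate for $|I_w|$. If $u$ is not empty, then $s,s'\in I_{u-1}\subset I_{u_0-1}$, and this interval avoids $0$. If $u$ is empty, we have \eqref{start}. In both cases $|f(s')-f(s)|\asymp|s'-s|$. Furthermore,
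$$
Y_L^*=\lambda^m(s'-s),\qquad X_L^*=f(\lambda^ms')-f(\lambda^ms)=g_{0^m}(f(s'))-g_{0^m}(f(s)).
$$
This proves 1). It also shows that $1/r$ is the mean of $f'$ between $\lambda^ms$ and $\lambda^ms'$. Hence, $1/r=f''(0)\lambda^m\mu+O(\sigma^{2m})$. Keep $s,s'$ fixed, let $m\to\infty$ and compare with 1). We get $|\mu|\asymp1$, and 2) follows. Finally, on $\lambda^mI_{u-1}$ the function $f'$ has size $\asymp\sigma^m$ and oscillation $O(\sigma^m\theta^{|u|})$. This gives 3).
\end{proof}

\section{H\"older Conjugation}\label{conj}

In the two Theorems of this section one of the maps is allowed to be $f$ itself. Its attractor is $K$, parametrized by $x_*$, its tip is the critical value, and its average Jacobian is $0$.

\begin{thm}\label{holder}
There are $0<\theta_0<\theta<1$, depending only on $f$, such that for every $F\in\II$ there exists $C>0$ with
\begin{equation}\label{twosided}
C^{-1}\theta_0^n\le|z_0(\omega')-z_0(\omega)|\le C\theta^n
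\end{equation}
for all pairs of level $n$. Every conjugation between the attractors of two maps in $\II\cup\{f\}$ is H\"older with exponent $\ln\theta/\ln\theta_0$.
\end{thm}

\begin{thm}\label{sharp}
Let $F,\tilde F\in\II\cup\{f\}$, not both equal to $f$, have average Jacobians $b,\tilde b$. Let $h:\OO_{\tilde F}\to\OO_F$ be the conjugation which preserves the tip, and let
$$
\alpha=\frac12\Big(1+\frac{\ln b}{\ln\tilde b}\Big)\ \text{ if }b>\tilde b,\qquad\alpha=1\ \text{ if }b\le\tilde b.
$$
Here $\alpha=\frac12$ if $\tilde b=0$. There exists $\kappa>0$ such that
$$
|h(z')-h(z)|\le|z'-z|^\alpha\cdot\big|\ln|z'-z|\big|^\kappa
$$
whenever $z\ne z'$ are close enough. The map $h$ is not H\"older with any exponent larger than $\alpha$.
\end{thm}

Both Theorems follow from one Proposition. Fix $F\in\II$ and a large level $n$. Let
$$
L=\lceil2\log_2n\rceil,\qquad n'=\lfloor n/2\rfloor.
$$
From now on \eqref{decomp} refers to this $L$, and
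$$
j=\sum_{l<L}w_lp^l
$$
is the integer represented by $v$. We write $A\approx B$ if $n^{-\kappa}\le|A/B|\le n^\kappa$ for some constant $\kappa$ and all large $n$. In particular, $C^L\approx1$. The constants $\kappa$ and $\eta<1$ will be increased finitely many times.

Identify $\R^2$ with $\C$. The {\it quotient} of a pair is the complex number
$$
q=\frac{Z_0}{X_0^*}=\frac{z_0(\omega')-z_0(\omega)}{x_*(\omega')-x_*(\omega)}.
$$
It is a difference quotient of the conjugation $K\to\OO_F$.

\begin{prop}\label{core}
For every large $n$ and every $\bar w\in W^{n'}$ there is a real linear map $\cA:\R^2\to\C$ with
$$
|\cA(X,Y)|\approx\max\{|X|,\,b^j|Y|\},
$$
such that every pair of level $n$ which starts with $\bar w$ satisfies
$$
q=\cA(1,r)\cdot(1+O(\eta^n)).
$$
\end{prop}

The proof has two parts, one for the levels above $L$ and one for the first $L$ levels. In both Lemmas we fix $n$ and $\bar w$, and consider all pairs of level $n$ which start with $\bar w$.

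\begin{lem}\label{deep}
There are numbers $\tau_1,\tau_2\asymp1$, independent of the pair, such that
$$
X_L=\tau_1X_L^*(1+O(\eta^n)),\qquad Y_L=\tau_2Y_L^*(1+O(\eta^n)).
$$
\end{lem}

\begin{proof}
From \eqref{start} and Lemma \ref{close} we get
$$
X_n=X_n^*(1+O(\rho^n)),\qquad Y_n=Y_n^*(1+O(\rho^n)).
$$
Choose a constant $\Gamma>1$ which bounds $|Y_n/X_n|$, $4|c_l/a_l|$ and $2|\lambda_l/a_l|$. For $l\ge L$ we have $p^l\ge n^2$. Hence, for large $n$,
\begin{equation}\label{crucial}
b^{p^l}\cdot\Gamma^n\le\rho^n.
\end{equation}
We show by downward induction that $|Y_l|\le\Gamma^{n-l+1}|X_l|$ for $L\le l\le n$. This holds for $l=n$. If it holds for $l+1$, then \eqref{crucial} and Lemma \ref{matrix} give
$$
\begin{aligned}
X_l&=a_l(1+O(\rho^n))X_{l+1},\\
Y_l&=c_l(1+O(\rho^n))X_{l+1}&&\text{if }w_l\ne0,\\
Y_l&=\lambda_lY_{l+1}&&\text{if }w_l=0.
\end{aligned}
$$
By the choice of $\Gamma$ the bound holds for $l$.

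The starred vectors satisfy the same relations, with starred coefficients and without errors. Therefore,
$$
\frac{X_L}{X_L^*}=(1+O(n\rho^n))\prod_{l=L}^{n-1}\frac{a_l}{a_l^*},\qquad
\frac{Y_L}{Y_L^*}=(1+O(n\rho^n))\prod_{l=L}^{n-1}\pi_l,
$$
where $\pi_l$ equals $\lambda_l/\lambda$, $c_l/c_l^*$ or $a_l/a_l^*$ according as $l<L+m$, $l=L+m$ or $l>L+m$.

In both products the factor of index $l$ is $1+O(\rho^l)$. So the products are $\asymp1$, and the factors with $l\ge n/4$ contribute $1+O(\rho^{n/4})$. For $l<n/4$ the word $\bar w$ determines which of the three cases occurs. By Lemma \ref{freeze}, the product of the factors with $l<n/4$ depends on the pair only through a factor $1+O(\theta^{n/4})$. Let $\tau_1,\tau_2$ be the values of the two products for any one pair.
\end{proof}

\begin{lem}\label{first}
There is a matrix $N$, independent of the pair, such that $\|N^{\pm1}\|\le n^\kappa$ and
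$$
Z_0=(N+O(\eta^n))\,\diag(1,b^j)\,Z_L.
$$
\end{lem}

\begin{proof}
Let $j_l=\sum_{i<l}w_ip^i$ and $\Lambda_l=\diag(1,b^{j_l})$. For $l_0\le l<L$ consider
$$
\hat M_l=\Lambda_lM_l\Lambda_{l+1}^{-1}=\begin{pmatrix}a_l&e_l\,b^{-j_l-w_lp^l}\\c_l\,b^{j_l}&d_l\,b^{-w_lp^l}\end{pmatrix}.
$$
Because $j_l<p^l$, Lemma \ref{matrix}(2) gives
\begin{equation}\label{tilt}
|e_l|\,b^{-j_l-w_lp^l}\le Cb^{p^l-j_l}\le C.
\end{equation}
So all entries of $\hat M_l$ are bounded. The diagonal entries have size $\asymp1$, and the product of the other two is $O(b^{p^l})$. We may assume that $l_0$ is so large that $|\det\hat M_l|\asymp1$. Hence, $\|\hat M_l^{\pm1}\|\le C$.

It follows that $\Pi=\hat M_{l_0}\cdots\hat M_{L-1}$ satisfies $\|\Pi^{\pm1}\|\le C^L\le n^\kappa$. By Lemma \ref{freeze}, changing the pair changes $\Pi$ by $O(LC^Lp^{3L}\theta^{n'-L})=O(\eta^n)$.

The first $l_0$ levels are described by
$$
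\Phi=F^{j_{l_0}}\circ\psi_0\circ\dots\circ\psi_{l_0-1},\qquad z_0(\omega)=\Phi(z_{l_0}(S^{l_0}\omega)).
$$
This is one of finitely many analytic diffeomorphisms. By Lemma \ref{shrink}, all the points $z_{l_0}(S^{l_0}\omega)$ under consideration lie within $O(\theta^{n'})$ of one of them, say $\hat z$. So $Z_0=(D\Phi(\hat z)+O(\theta^{n'}))Z_{l_0}$. Moreover, $Z_{l_0}=\Lambda_{l_0}^{-1}\Pi\Lambda_LZ_L$, and the matrices $\Lambda_{l_0}^{\pm1}$ are bounded. Let $N$ be the value of $D\Phi(\hat z)\Lambda_{l_0}^{-1}\Pi$ for any one pair.
\end{proof}

\begin{rem}
Inequality \eqref{crucial} takes the place of the condition in \cite{GJM} which compares the rate of convergence with the distortion of the rescalings. Inequality \eqref{tilt} explains why overlapping pieces do no harm. The tilt created at level $l$ has size $b^{p^l}$. Fewer than $p^l$ iterates of $F$ are applied afterwards, so the vertical distance is never contracted by much more than the tilt. If the tilt cancels a horizontal distance, a vertical distance of about the same size is left.
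\end{rem}

\noindent
{\it Proof of Proposition \ref{core}}: We have $X_0^*=a_0^*\cdots a_{L-1}^*X_L^*$. By Lemmas \ref{matrix} and \ref{freeze},
$$
X_0^*=\tau_0X_L^*(1+O(\eta^n)),
$$
where $\tau_0\approx1$ does not depend on the pair. Define
$$
\cA(X,Y)=\tau_0^{-1}N(\tau_1X,\ \tau_2b^jY).
$$
This map has the required size. Lemmas \ref{deep} and \ref{first} give
$$
|q-\cA(1,r)|\le n^\kappa\eta^n\max\{1,b^j|r|\}\le n^{2\kappa}\eta^n|\cA(1,r)|.
$$
The Proposition follows after increasing $\eta$.
\qed

\bigskip

Combine the Proposition with \eqref{start} and Lemma \ref{slope}(1). We obtain a formula for the distance between any two nearby points of the attractor: if $\omega,\omega'$ separate $w$, then
\begin{equation}\label{distance}
|z_0(\omega')-z_0(\omega)|\approx|I_w|\cdot\max\{1,\,b^j\sigma^{-m}\}.
\end{equation}
For $f$ the same formula holds with the maximum replaced by $1$.

\bigskip

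\noindent
{\it Proof of Theorem \ref{holder}}: The upper bound in \eqref{twosided} is Lemma \ref{shrink}. Take any $\theta_0<\theta_1$. For large $n$ the lower bound follows from \eqref{distance} and Lemma \ref{real}. For the other $n$ it holds because the pieces of level $n+1$ are compact and disjoint. Both bounds also hold for $x_*$.

In terms of addresses, a conjugation is a homeomorphism of $\Sigma$ which commutes with adding $1$. So it is a translation $\omega\mapsto\omega+a$, and it preserves the level of every pair. Apply the lower bound in the domain and the upper bound in the range.
\qed

\bigskip

\noindent
{\it Proof of Theorem \ref{sharp}}: The map $h$ preserves addresses. Consider a pair which separates $w\in W^n$, with $n$ large. Let $D$ and $\tilde D$ be the distances between its points in $\OO_F$ and $\OO_{\tilde F}$. The numbers $j$ and $m$ in \eqref{distance} are the same for both maps. Because $\tilde D\le C\theta^n$, we have $n\le C|\ln\tilde D|$. So it suffices to show $D\le n^\kappa\tilde D^\alpha$.

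If $b\le\tilde b$, this is immediate from \eqref{distance}. Let $b>\tilde b$ and $\gamma=\ln b/\ln\tilde b\in[0,1)$, so that $\alpha=(1+\gamma)/2$. Let $R\ge1$ be the maximum in \eqref{distance} for $\tilde F$. Then $b^j\le(R\sigma^m)^\gamma$. Lemma \ref{slope}(1) gives $|I_w|\le C\sigma^{2m}$. Hence,
$$
\max\{1,b^j\sigma^{-m}\}\le R^\gamma\,(\sigma^{2m})^{\alpha-1}\le CR^\alpha\,|I_w|^{\alpha-1}.
$$
Multiplying by $|I_w|$, we get $D\le n^\kappa(|I_w|R)^\alpha\le n^{2\kappa}\tilde D^\alpha$.

It remains to show that $\alpha$ is optimal. If $b\le\tilde b$, take $w=(p-1)\dots(p-1)$. Then $m=0$ and $D\approx\tilde D$. For $b>\tilde b$ optimality is the theorem of \cite{CLM,H}, and it also follows from \eqref{distance}. Namely, let $w\in W^n$ represent the integer $\lfloor n\ln\sigma/\ln\tilde b\rfloor$, which is less than $p^L$. Then $j$ is this integer and $m=n-L$. So $\tilde D\approx|I_w|\approx\sigma^{2n}$, while $D\approx\sigma^{(1+\gamma)n}$.
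\qed

\begin{rem}
For period doubling, $|f'|$ increases with the distance to the critical point and exceeds $1$ on $I_0$, see \cite[\S2]{H}. From $f\circ g_0=\lambda\cdot\mathrm{id}$ and $g_0'(f(0))=\sigma^2$ we get $\sigma^2\le|g_0'|\le\sigma$. Also $|g_1'|=\sigma$. Hence, \eqref{distance} and Lemma \ref{slope}(1) give
$$
n^{-\kappa}\sigma^{2n}\le|z_0(\omega')-z_0(\omega)|\le n^\kappa\sigma^n.
$$
So every conjugation, whether or not it preserves the tip, is H\"older with every exponent below $\frac12$. By Theorem \ref{sharp}, no exponent above $\frac12$ works for all pairs of maps.
\end{rem}

\section{The Exceptional Pieces}\label{count}

\begin{defn}
The {\it deviation} of the piece $z_0([w])$ is
$$
\delta_F(w)=\sup\Big|\frac q{\tilde q}-1\Big|,
$$
where $q$ and $\tilde q$ are the quotients of any two pairs which separate $w$.
\end{defn}

Suppose $\delta_F(w)\le\epsilon$, and fix one pair which separates $w$. Every address in $[w]$ separates $w$ with one of the two addresses of this pair. So on $x_*([w])$ the conjugation $K\to\OO_F$ agrees with a similarity, up to an error of relative size $O(\epsilon)$. This is the kind of precision studied in \cite{LM}.

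The universal model for the deviations is the square root. For a tail $u$ let
$$
\delta_*(u)=\sup\Big|\frac{\tilde\mu}\mu-1\Big|,
$$
where $\mu$ and $\tilde\mu$ are the values of $\frac12(y_*(\omega)+y_*(\omega'))$ for any two pairs which separate $u$. These numbers depend only on $f$, and they are positive. Lemmas \ref{real} and \ref{slope} give $\delta_*(u)\le C\theta^{|u|}$. Hence,
$$
\nu(\epsilon)=\#\{\text{tails }u:\ \delta_*(u)>\epsilon\}
$$
is finite, and $\nu(\epsilon)\to\infty$ as $\epsilon\to0$.

\begin{thm}\label{law}
Let $F\in\II$ have average Jacobian $b$, and let $\epsilon>0$ differ from all the numbers $\delta_*(u)$. Then
$$
\#\{w\in W^n:\ \delta_F(w)>\epsilon\}=\nu(\epsilon)\cdot\frac{\ln\sigma}{\ln b}\cdot n+O(\ln^3n).
$$
\end{thm}

\begin{proof}
Let $n$ be large, write $w=v0^mu$ as in \eqref{decomp}, and let $t=|u|$. The word $w$ is determined by $j\in\{0,\dots,p^L-1\}$ and the tail $u$. Call it {\it exceptional} if $\delta_F(w)>\epsilon$.

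All pairs which separate $w$ have the same map $\cA$ in Proposition \ref{core}. If $t\ge1$, then Lemma \ref{slope}(3) shows that for two of them
$$
|\cA(1,r)-\cA(1,\tilde r)|\le Cn^\kappa\theta^tb^j|\tilde r|\le Cn^{2\kappa}\theta^t|\cA(1,\tilde r)|.
$$
So there is a constant $\kappa_1$ such that no word with $t\ge\kappa_1\ln n$ is exceptional.

From now on $t<\kappa_1\ln n$. Then $m=n-O(\ln n)$, and the first $n'$ digits of $w$ are $v0\dots0$. Hence, $\cA$ depends only on $j$. By Lemma \ref{slope}(2) we may replace $r$ in Proposition \ref{core} by $1/(f''(0)\lambda^m\mu)$. This multiplies $\cA(1,r)$ by $1+O(n^{2\kappa}\sigma^m)$. Therefore,
\begin{equation}\label{model}
q=P\cdot\Big(1-\frac\zeta\mu\Big)\cdot(1+O(\eta^n)),
\end{equation}
where
$$
P=\cA(1,0),\qquad\zeta=-\frac{\cA(0,1)}{f''(0)\lambda^mP}.
$$
The complex numbers $P$ and $\zeta$ depend only on $j$ and $t$. Let $J=n\ln\sigma/\ln b$. Then
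$$
|\zeta|\approx b^j\sigma^{-n}=b^{j-J}.
$$
Choose a constant $\kappa_2$ such that $|\zeta|\le1/n$ for $j\ge J+\kappa_2\ln n$, and $|\zeta|\ge n$ for $j\le J-\kappa_2\ln n$. Recall that $|\mu|\asymp1$. There are three ranges of $j$.

\bigskip

Let $j\ge J+\kappa_2\ln n$. Then \eqref{model} gives $q=P(1+O(1/n))$. None of these words is exceptional.

\bigskip

Let $j\le J-\kappa_2\ln n$. Then $q=-P\zeta\mu^{-1}(1+O(1/n))$. The map $S^{L+m}$ is a bijection from the pairs which separate $w$ to those which separate $u$. Hence,
$$
\delta_F(w)=\delta_*(u)+O(1/n).
$$
The numbers $\delta_*(u)$ accumulate only at $0$, so they stay a definite distance away from $\epsilon$. Thus each such $j$ has exactly $\nu(\epsilon)$ exceptional words. Because $p^L\ge n^2$, all integers $j\ge0$ in this range occur. They contribute $\nu(\epsilon)J+O(\ln n)$ exceptional words.

\bigskip

There remain $O(\ln n)$ values of $j$, and for each of them $O(\ln n)$ values of $t$. Fix $j$ and $t$. For $t=0$ there is one word, so assume $t\ge1$. Then $\mu\in I_{u-1}$, and \eqref{model} gives
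$$
\frac q{\tilde q}=\frac{\mu-\zeta}{\tilde\mu-\zeta}\cdot\frac{\tilde\mu}\mu\cdot(1+O(\eta^n)).
$$
Choose $\epsilon'\in(0,1)$ with $(1+\epsilon')^2<1+\epsilon$. The word $w$ is not exceptional if
$$
|I_{u-1}|\le\epsilon'\cdot\dist(I_{u-1},\{0,\zeta\}).
$$
The intervals $I_{u-1}$ are disjoint and have length at least $C^{-1}\theta_1^t$. By Lemma \ref{intervals}, this condition fails for only $O(t)=O(\ln n)$ tails. So the third range contributes $O(\ln^3n)$ exceptional words.
\end{proof}

\begin{rem}
The proof locates the exceptional pieces. Up to $O(\ln^3n)$ of them, they are $\nu(\epsilon)$ pieces next to the tip and their first $J$ images. Near the tip the attractor has height $\sigma^n$ and width $\sigma^{2n}$. It takes $J$ iterates before the height is contracted below the width. For small $\epsilon$ the invariant measure of the exceptional pieces is therefore of order $np^{-n}$.
\end{rem}

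\section{Appendix}\label{app}

\begin{lem}\label{recursion}
Let $A_i,E_i$, $0\le i\le p-2$, be real numbers with $|A_i|\asymp1$ and $|E_i|\le\epsilon$, where $\epsilon$ is small enough. Every solution of
$$
\Delta_{i+1}=A_i\Delta_i+E_i\Delta_{i-1},\qquad0\le i\le p-2,
$$
satisfies $\Delta_i=\xi_i\Delta_{p-1}+\chi_i\Delta_{-1}$. Here $\xi_{-1}=\chi_{p-1}=0$, $\xi_{p-1}=\chi_{-1}=1$, and
\begin{equation}\label{xichi}
\xi_i=\frac{U_i}{A_i\cdots A_{p-2}},\qquad\chi_i=V_i\cdot E_0\cdots E_i,\qquad0\le i\le p-2,
\end{equation}
where $U_i=1+O(\epsilon)$ and $|V_i|\asymp1$ are Lipschitz functions of the coefficients.
\end{lem}

\begin{proof}
Define $s_i$ upward and $t_i$ downward by
$$
s_0=A_0,\quad s_i=A_i+\frac{E_i}{s_{i-1}},\qquad t_{p-1}=0,\quad t_i=\frac{E_i}{t_{i+1}-A_i}.
$$
By induction, $s_i=A_i+O(\epsilon)$ and $t_i=O(\epsilon)$. So all denominators stay away from zero. The sequences $\xi_i=(s_i\cdots s_{p-2})^{-1}$ and $\chi_i=t_0\cdots t_i$, completed by the given boundary values, are independent solutions of the stated form. The space of solutions is two-dimensional.
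\end{proof}

\begin{lem}\label{cheb}
Let $g$ be holomorphic and bounded by a fixed constant on a fixed complex neighborhood of $[-1,1]$. If $|g|\le\delta\le\frac12$ on $[-1,1]$, then $|g'|\le C\delta|\ln\delta|^3$ on $[-1,1]$.
\end{lem}

\begin{proof}
Expand $g$ in Chebyshev polynomials $T_d$. The coefficient of $T_d$ is at most $2\delta$, and also at most $Ce^{-cd}$ for some $c>0$. Moreover, $|T_d'|\le d^2$ on $[-1,1]$. Use the first bound for $d\le|\ln\delta|/c$ and the second for the other terms.
\end{proof}

\begin{lem}\label{intervals}
Consider disjoint real intervals with lengths between $e^{-T}$ and $e^T$, where $T\ge1$. Let $\zeta\in\C$ and $0<\epsilon<1$. At most $CT/\epsilon$ of these intervals $U$ satisfy $|U|\ge\epsilon\cdot\dist(U,\zeta)$.
\end{lem}

\begin{proof}
Those with length between $d$ and $2d$ lie within $4d/\epsilon$ of the real part of $\zeta$. So there are at most $8/\epsilon$ of them. It suffices to consider $O(T)$ values of $d$.
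\end{proof}

\end{document}
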